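# Randomized midpoint for the kinetic Langevin diffusion: a short proof of a sharper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomized midpoint discretization of the kinetic Langevin diffusion, used to sample from a smooth, strongly log-concave density on $\mathbb R^p$. Yu, Karagulyan and Dalalyan bounded its $\mathsf W_2$-error by four explicit terms, and much of their proof is spent on moments of the iterates. We give a short, self-contained proof that needs no such estimates. It rests on one differential inequality, whose negative terms absorb the part of the discretization error that depends on the current state. The resulting bound is also stronger. Two of the four terms disappear, the other two have smaller constants, and the restriction on the step-size no longer involves the condition number.

## 1 Introduction

Langevin algorithms produce approximate samples from a target distribution by discretizing a diffusion that leaves it invariant. For smooth, strongly log-concave targets, their accuracy can be certified in advance by nonasymptotic bounds. Such bounds are known for the Langevin Monte Carlo (LMC) algorithm (Dalalyan, 2017; Durmus and Moulines, 2019) and for its kinetic version, which carries a velocity variable (Cheng et al., 2018; Dalalyan and Riou-Durand, 2020).

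Shen and Lee (2019) improved the kinetic algorithm by evaluating the gradient at a random time within each step. Their method, abbreviated RKLMC, was studied further by He et al. (2020). Yu, Karagulyan and Dalalyan (2023) obtained a guarantee that is uniform in time, has explicit constants and allows an arbitrary initial position. This guarantee, their Theorem 2, is the subject of the present paper.

The main difficulty is that the error of one step depends on the velocity and the gradient at the current iterate. Following Shen and Lee, Yu et al. control these quantities through three coupled moment recursions, and so does the later analysis of Yu and Dalalyan (2024). More general frameworks now treat the Kullback–Leibler divergence (Altschuler et al., 2025) and targets that are not log-concave (Lyu et al., 2026). Our aim is instead to make the basic case elementary. The contributions are as follows.

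- We prove the theorem of Yu et al. from two short lemmas and one scalar recursion. We need no moment recursion, no summation by parts and no diffusion restarted at the iterates.
- The same argument gives a stronger statement, Theorem 1. It **a)** has no term involving the initial value of the potential, **b)** has no term involving the condition number $\kappa$, and **c)** allows a step-size larger by the factor $\kappa^{1/6}$.
- As a consequence, RKLMC reaches accuracy $\varepsilon\sqrt{p/m}$ in $O(\kappa\varepsilon^{-2/3}\log(3/\varepsilon))$ iterations. The additional term of order $\kappa^{7/6}\varepsilon^{-1/3}$ in the earlier bounds is unnecessary.

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|X\|_{\mathbb L_2}=(\mathbb E|X|^2)^{1/2}$. The $p\times p$ identity matrix is $I$. For symmetric matrices, $A\preccurlyeq B$ means that $B-A$ is positive semi-definite. The distance $\mathsf W_2(\mu,\nu)$ is the minimum of $\|X-Y\|_{\mathbb L_2}$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.

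## 2 Understanding the argument: the vanilla Langevin diffusion

The target is $\pi(\theta)\propto e^{-f(\theta)}$, where the potential $f$ satisfies the following condition.

**Assumption 1.** *The function $f:\mathbb R^p\to\mathbb R$ is twice differentiable, and there are constants $0<m\le M<\infty$ such that $mI\preccurlyeq\nabla^2f(\theta)\preccurlyeq MI$ for all $\theta$.*

We set $\kappa=M/m$ and denote the minimizer of $f$ by $\theta_*$.

The idea is easiest to see for the stationary diffusion $dL_t=-\nabla f(L_t)\,dt+\sqrt2\,dW_t$. The rest of this section is motivation and is not used in the proof.

A randomized midpoint step computes an Euler path $\hat\vartheta_t$, $t\in[0,h]$, and moves with the gradient at a uniformly chosen point of that path. Averaged over this choice, the step is the endpoint of the path
$$d\bar\vartheta_t=-\nabla f(\hat\vartheta_t)\,dt+\sqrt2\,dW_t.$$
Put $x=\bar\vartheta-L$, $r=\hat\vartheta-\bar\vartheta$ and $G=\nabla f(\hat\vartheta)-\nabla f(L)$. Then $\dot x=-G=-H(x+r)$, where $H$ is an average of Hessians. If we treat $Hr$ as an arbitrary perturbation of size $M|r|$, we get
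$$\frac{d}{dt}|x|^2\le-2m|x|^2+2M|x||r|\le-m|x|^2+\kappa M|r|^2.\tag{1}$$
However, the same symmetric matrix multiplies $x$ and $r$. Completing the square gives
$$\frac{d}{dt}|x|^2=-x^\top Hx-(x+r)^\top H(x+r)+r^\top Hr\le-m|x|^2-\frac{|G|^2}{M}+M|r|^2.\tag{2}$$

Inequality (2) improves on (1) in two ways. The factor $\kappa$ is gone, and there is a new negative term $-|G|^2/M$. The local errors depend on the gradient along the algorithm, which equals $G$ plus a gradient under $\pi$. The negative term pays for $G$, and the second moment of the gradient under $\pi$ is at most $Mp$. Nothing else needs to be known about the iterates.

## 3 Error bound for the randomized midpoint method: the kinetic diffusion

For a friction parameter $\gamma>0$, the kinetic Langevin diffusion is
$$dL_t=V_t\,dt,\qquad dV_t=-\gamma\big(V_t+\nabla f(L_t)\big)\,dt+\sqrt2\,\gamma\,dW_t,\tag{3}$$
where $W$ is a standard Brownian motion in $\mathbb R^p$. Fix a step-size $h>0$ and set $\phi(t)=1-e^{-\gamma t}$. Starting from $(\vartheta_0,v_0)$, independent of $W$, RKLMC repeats the following operations for $k=0,1,\dots$

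1. Draw $U_k$ uniformly in $[0,1]$, independently of $W$ and of the past. Put $\tau=hU_k$ and $\overline W_s=W_{kh+s}-W_{kh}$.
2. Compute
$$\begin{aligned}
\vartheta_{k+U}&=\vartheta_k+\frac{\phi(\tau)}{\gamma}v_k-\int_0^\tau\phi(\tau-s)\,ds\;\nabla f(\vartheta_k)+\sqrt2\int_0^\tau\phi(\tau-s)\,d\overline W_s,\\
\vartheta_{k+1}&=\vartheta_k+\frac{\phi(h)}{\gamma}v_k-h\,\phi(h-\tau)\nabla f(\vartheta_{k+U})+\sqrt2\int_0^h\phi(h-s)\,d\overline W_s,\\
v_{k+1}&=e^{-\gamma h}v_k-\gamma h\,e^{-\gamma(h-\tau)}\nabla f(\vartheta_{k+U})+\sqrt2\,\gamma\int_0^he^{-\gamma(h-s)}\,d\overline W_s.
\end{aligned}\tag{4}$$

This is the algorithm of Shen and Lee (2019) in the parametrization of Yu et al. (2023), with the Gaussian vectors written as Brownian integrals.

**Theorem 1.** *Let Assumption 1 hold, and let $\gamma\ge5M$ and $\gamma h\le0.1$. Suppose that $v_0\sim\mathcal N_p(0,\gamma I)$ is independent of $\vartheta_0$. Denote the law of $\vartheta_n$ by $\nu_n$ and put $\varrho=e^{-mh}$. Then, for every $n\ge1$,*
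$$\mathsf W_2^2(\nu_n,\pi)\le\tfrac94\,\varrho^{2n}\,\mathsf W_2^2(\nu_0,\pi)+(\gamma h)^3\,p/m.\tag{5}$$
*In particular,*
$$\mathsf W_2(\nu_n,\pi)\le1.5\,\varrho^n\,\mathsf W_2(\nu_0,\pi)+(\gamma h)^{3/2}\sqrt{p/m}.\tag{6}$$

The proof is in Appendix A. Before comparing the theorem with earlier results, we convert it into a number of iterations.

**Corollary 1.** *In the setting of Theorem 1, let $\varepsilon\in(0,1)$, $\gamma=5M$ and $\vartheta_0=\theta_*$. If*
$$\gamma h=\min\{0.1,\;0.9\,\varepsilon^{2/3}\}\qquad\text{and}\qquad n\ge\kappa\max\{50,\;5.6\,\varepsilon^{-2/3}\}\log(3/\varepsilon),$$
*then $\mathsf W_2(\nu_n,\pi)\le\varepsilon\sqrt{p/m}$.*

*Proof.* Strong convexity and integration by parts give $m\mathsf W_2^2(\nu_0,\pi)\le\int(\theta-\theta_*)^\top\nabla f(\theta)\,\pi(d\theta)=p$. Since $mh=\gamma h/(5\kappa)$, we have $\varrho^n\le\varepsilon/3$. Hence the right-hand side of (5) is at most $(0.25+0.729)\varepsilon^2p/m$. ∎

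Theorem 2 of Yu et al. (2023) has the hypotheses of Theorem 1, with the stronger restriction $\gamma h\le0.1\kappa^{-1/6}$. Its conclusion is
$$\begin{aligned}\mathsf W_2(\nu_n,\pi)\le{}&1.6\,\varrho^n\,\mathsf W_2(\nu_0,\pi)+0.1\sqrt{\varrho^n\,\mathbb E[f(\vartheta_0)-f(\theta_*)]/m}\\&+0.2(\gamma h)^3\sqrt{\kappa p/m}+10(\gamma h)^{3/2}\sqrt{p/m}.\end{aligned}\tag{7}$$
Since $\kappa\ge1$ and the right-hand side of (6) is at most that of (7), **Theorem 1 implies their theorem in full.**

The third term of (7) produces the term $\kappa^{7/6}\varepsilon^{-1/3}$ in the complexity, which goes back to Shen and Lee. Altschuler et al. (2025) remove it by passing to a double midpoint scheme, which uses three gradients per step. To our knowledge, it had not been removed for the original two-gradient scheme (4).

The proof follows the pattern of (2). In units where $\gamma=1$, we measure a position error $x$ and a velocity error $y$ by the quadratic form
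$$Q(x,y)=|x+2y|^2+(1-m)|x|^2.\tag{8}$$
Let $q_k$ be the mean of $Q$ at the difference between the $k$th iterate and a stationary diffusion. We show that
$$q_{k+1}\le\varrho^2q_k-0.09\,h\,\delta^2+6h^4\big(\delta+\sqrt{Mp}\,\big)^2,\tag{9}$$
where $\delta$ measures how far the velocity and the gradient are from their stationary counterparts during the step. Because $h^4$ is much smaller than $h$, the right-hand side is at most $\varrho^2q_k+7Mph^4$ whatever the value of $\delta$. Thus $\delta$ never has to be estimated.

The proof of (7) by Yu et al. uses only the contraction of the diffusion, so the negative term in (9) is not available to it. It combines five one-step error bounds with recursions for $\mathbb E|v_k|^2$, $\mathbb E[v_k^\top\nabla f(\vartheta_k)]$ and $\mathbb Ef(\vartheta_k)$, and then solves a system of inequalities between their discounted sums. The negative term replaces these recursions and this system.

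## 4 Discussion of related ideas and outlook

**Borrowed ingredients.** Synchronous coupling and the separation of a step into its mean and its fluctuation are used as in Shen and Lee (2019) and Yu et al. (2023). With weight $1$ in place of $1-m$, the form (8) is that of Cheng et al. (2018). Up to a constant factor, (8) itself belongs to the family of forms used by Dalalyan and Riou-Durand (2020). We choose the weight $1-m$ because it leaves a negative gradient term even after the full contraction rate $m$ has been extracted.

Keeping such a term is the co-coercivity argument of convex optimization (Nesterov, 2004, Section 2.1), which Durmus and Moulines (2019) applied to LMC. Dalalyan and Karagulyan (2026) also obtain better conditioning for LMC from a short refinement of synchronous coupling.

**Other ways to avoid moment bounds.** Sanz-Serna and Zygalakis (2021) evaluate local errors at stationarity, which requires proving that the numerical scheme contracts. Li et al. (2022) compare the iterate with the diffusion, as we do, and absorb the difference into the contraction. For RKLMC with $\gamma=5M$, the contraction per step is only of order $\gamma h/\kappa$, while the bias is of order $(\gamma h)^4$. A direct use of that idea therefore asks for $\gamma h\lesssim\kappa^{-1/3}$, which does not cover the range of (7). The negative term in (9) does not weaken as $\kappa$ grows.

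**Limitations.** We keep the condition $\gamma\ge5M$ and have not optimized the constants. We do not treat the results of Yu et al. on the vanilla midpoint and kinetic Euler schemes. The order $h^{3/2}$ is optimal for pathwise approximation (Cao et al., 2021), but arguments that compare distributions can do better. For instance, Chen et al. (2026) reach accuracy $\varepsilon\sqrt{p/m}$ in $\widetilde O(\kappa^{5/4}\varepsilon^{-1/2})$ steps of a deterministic midpoint scheme, using Malliavin calculus. It would be interesting to know whether the present argument can lower the power of $\kappa$ in such results.

## A The proof of the error bound for RKLMC

We use two standard facts.

- The law $\pi\otimes\mathcal N_p(0,\gamma I)$ is invariant for (3) (Pavliotis, 2014, Chapter 6).
- Integration by parts gives $\int|\nabla f|^2\,d\pi=\int\Delta f\,d\pi\le Mp$ (see Dalalyan and Karagulyan, 2019, Lemma 3).

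**Scaling.** Multiply times by $\gamma$, positions by $\sqrt\gamma$ and velocities by $1/\sqrt\gamma$. Then (3) and (4) become the same equations with friction $1$, step-size $\gamma h$, potential $f(\cdot/\sqrt\gamma)$ and Brownian motion $\sqrt\gamma\,W_{t/\gamma}$. The constants $m$ and $M$ are divided by $\gamma$, the number $\varrho$ is unchanged, and both sides of (5) are multiplied by $\gamma$. We may therefore assume that
$$\gamma=1,\qquad m\le M\le0.2,\qquad h\le0.1.$$
In particular, the form $Q$ in (8) is positive definite.

**Coupling.** We may assume $\mathsf W_2(\nu_0,\pi)<\infty$. Since $\nabla f$ is Lipschitz, all random vectors below are then square integrable. Let $(\vartheta_0,L_0)$ be an optimal coupling of $\nu_0$ and $\pi$. Take this pair, $v_0$, $W$ and $U_0,U_1,\dots$ mutually independent. Let $(L,V)$ solve (3) with $V_0=v_0$. This process is stationary, so
$$\|V_t\|_{\mathbb L_2}=\sqrt p,\qquad\|\nabla f(L_t)\|_{\mathbb L_2}\le\sqrt{Mp}\qquad\text{for all }t\ge0.\tag{10}$$
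The quantity to be bounded is $q_k=\mathbb E\,Q(\vartheta_k-L_{kh},\,v_k-V_{kh})$.

### A.1 Two preliminary results

Fix $k$. For a continuous force $(u_t)_{t\in[0,h]}$, consider the linear system
$$dX_t=P_t\,dt,\qquad dP_t=-(P_t+u_t)\,dt+\sqrt2\,d\overline W_t,\qquad(X_0,P_0)=(\vartheta_k,v_k).$$
If $Z_t\in\mathbb R^{2p}$ denotes its solution for $u=0$, then in general
$$(X_t,P_t)=Z_t-\int_0^t\big((1-e^{s-t})u_s,\;e^{s-t}u_s\big)\,ds.\tag{11}$$
We use two solutions:

- the *predictor* $(\hat\vartheta_t,\hat v_t)$, for the constant force $\nabla f(\vartheta_k)$;
- the *corrector* $(\bar\vartheta_t,\bar v_t)$, for the force $g_t=\nabla f(\hat\vartheta_t)$.

Note that $g_0=\nabla f(\vartheta_k)$. With $\tau=hU_k$, the update (4) reads $\vartheta_{k+U}=\hat\vartheta_\tau$ and
$$(\vartheta_{k+1},v_{k+1})=Z_h-h\,\xi_\tau,\qquad\text{where}\quad\xi_s=\big((1-e^{s-h})g_s,\;e^{s-h}g_s\big).\tag{12}$$
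The time $\tau$ is uniform on $[0,h]$ and independent of the collection formed by these paths and $(L,V)$. Write $\mathbb E_\tau$ for the average over $\tau$ alone. By (11) and (12),
$$\mathbb E_\tau(\vartheta_{k+1},v_{k+1})=(\bar\vartheta_h,\bar v_h).\tag{13}$$

To compare the corrector with the stationary diffusion, set
$$x_t=\bar\vartheta_t-L_{kh+t},\qquad y_t=\bar v_t-V_{kh+t},\qquad r_t=\hat\vartheta_t-\bar\vartheta_t,\qquad G_t=g_t-\nabla f(L_{kh+t}).$$
The Brownian terms cancel, so $x$ and $y$ are continuously differentiable, with
$$\dot x_t=y_t,\qquad\dot y_t=-y_t-G_t,\qquad G_t=H_t(x_t+r_t).\tag{14}$$
Here $H_t$ is the average of $\nabla^2f$ on the segment from $L_{kh+t}$ to $\hat\vartheta_t$. It is symmetric and satisfies $mI\preccurlyeq H_t\preccurlyeq0.2I$. Finally, put
$$D_t=|y_t|+|G_t|,\qquad\delta=\|D_\tau\|_{\mathbb L_2},\qquad S=\delta+\sqrt{Mp}.$$

The following lemmas are proved in Section A.3.

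**Lemma 1 (Dissipation).** *For every $t\in[0,h]$,*
$$\frac{d}{dt}Q(x_t,y_t)+2m\,Q(x_t,y_t)\le-0.1\,D_t^2+21\,|r_t|^2.$$

**Lemma 2 (One-step errors).** *We have*
$$\|r_\tau\|_{\mathbb L_2}\le h^3S/4\qquad\text{and}\qquad\mathbb E\,Q(\vartheta_{k+1}-\bar\vartheta_h,\,v_{k+1}-\bar v_h)\le5.9\,h^4S^2.$$

### A.2 Proof of Theorem 1

Since $(x_h,y_h)$ does not depend on $\tau$, identity (13) gives the bias–variance decomposition
$$q_{k+1}=\mathbb E\,Q(x_h,y_h)+\mathbb E\,Q(\vartheta_{k+1}-\bar\vartheta_h,\,v_{k+1}-\bar v_h).$$
Multiply the inequality of Lemma 1 by $e^{-2m(h-t)}$, which lies in $[0.9,1]$. Integrating over $[0,h]$ and taking expectations, we obtain
$$\mathbb E\,Q(x_h,y_h)\le\varrho^2q_k-0.09\,h\,\delta^2+21\,h\,\|r_\tau\|_{\mathbb L_2}^2.$$
Lemma 2 and the inequality $5.9+21h^3/16\le6$ now yield (9), that is,
$$q_{k+1}\le\varrho^2q_k-0.09\,h\,\delta^2+6h^4S^2.$$
By Young's inequality, $6S^2\le42\,\delta^2+7Mp$. Since $42h^3\le0.09$, the terms in $\delta^2$ have a nonpositive sum. Therefore
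$$\boxed{\,q_{k+1}\le\varrho^2q_k+7Mp\,h^4.\,}$$
We have $7M\le1.4$ and $1-\varrho^2\ge2mh(1-mh)\ge1.96\,mh$, so summing the geometric series gives
$$q_n\le\varrho^{2n}q_0+\tfrac57\,h^3p/m.$$
By (8), $q_n\ge(1-m)\mathsf W_2^2(\nu_n,\pi)$. By the choice of the coupling, $q_0=(2-m)\mathsf W_2^2(\nu_0,\pi)$. For $m\le0.2$ we have $\frac{2-m}{1-m}\le\frac94$ and $\frac{5}{7(1-m)}<1$. This proves (5), and (6) follows by taking square roots. ∎

### A.3 Proofs of the lemmas

#### A.3.1 Proof of Lemma 1 (dissipation)

We drop the index $t$. By (8) and (14),
$$\dot Q=-2m\,x^\top y-4|y|^2-4(x+2y)^\top H(x+r).$$
Adding $2mQ=2m(2-m)|x|^2+8m\,x^\top y+8m|y|^2$ gives
$$\dot Q+2mQ=-2x^\top Ax-2y^\top Bx-(4-8m)|y|^2-4r^\top(Hx+2Hy),\tag{15}$$
where
$$A=2(H-mI)+m^2I,\qquad B=4(H-mI)+mI.$$
These matrices are polynomials in $H$, whose eigenvalues lie in $[m,0.2]$. Hence
$$\begin{aligned}
H^2&=(H-mI)(H+mI)+m^2I\preccurlyeq A,\\
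B^2&=(H-mI)(16H-8mI)+m^2I\preccurlyeq1.6\,A.
\end{aligned}$$
The second relation gives
$$-2y^\top Bx\le1.6|y|^2+|Bx|^2/1.6\le1.6|y|^2+x^\top Ax,$$
and the first gives $x^\top Ax\ge|Hx|^2$. Put $a=|Hx|+|y|$. Since $4-8m\ge2.4$ and $2|Hy|\le|y|$, identity (15) implies
$$\dot Q+2mQ\le-|Hx|^2-0.8|y|^2+4a|r|\le-0.4a^2+4a|r|\le-0.2a^2+20|r|^2.$$
Finally, $D\le a+|Hr|\le a+|r|$, so $0.1D^2\le0.2a^2+0.2|r|^2$. Adding this to the last display proves the lemma. ∎

#### A.3.2 Proof of Lemma 2 (one-step errors)

We have $\bar v_\tau=y_\tau+V_{kh+\tau}$ and $g_\tau=G_\tau+\nabla f(L_{kh+\tau})$. The triangle inequality and (10) give
$$\sqrt M\,\|\bar v_\tau\|_{\mathbb L_2}\le\sqrt M\,(\delta+\sqrt p)\le S,\qquad\|g_\tau\|_{\mathbb L_2}\le S.\tag{16}$$

Both claims follow from a bound on the oscillation $\omega=\max_{t\le h}|g_t-g_0|$. Subtracting the representations (11) of the predictor and the corrector, we get
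$$|\hat v_t-\bar v_t|\le h\,\omega,\qquad|r_t|\le h^2\omega/2.\tag{17}$$
Since $\nabla f$ is $M$-Lipschitz and $\hat v$ is the derivative of $\hat\vartheta$,
$$\omega\le M\int_0^h|\hat v_t|\,dt\le Mh\,\mathbb E_\tau|\bar v_\tau|+Mh^2\omega.$$
Rearranging, and using Jensen's inequality and (16), we find
$$\|\omega\|_{\mathbb L_2}\le\frac{Mh\,\|\bar v_\tau\|_{\mathbb L_2}}{1-Mh^2}\le\frac{\sqrt{0.2}}{0.998}\,hS\le\frac{hS}{2}.\tag{18}$$
Together with (17), this proves the first claim.

For the second claim, (12) and (13) show that
$$(\vartheta_{k+1}-\bar\vartheta_h,\,v_{k+1}-\bar v_h)=-h\,(\xi_\tau-\mathbb E_\tau\xi_\tau).$$
The mean minimizes the expected quadratic error. We therefore obtain an upper bound by replacing $\mathbb E_\tau\xi_\tau$ with $(0,g_0)$, which does not depend on $\tau$. Now
$$\xi_\tau-(0,g_0)=(1-e^{\tau-h})\,(g_\tau,-g_\tau)+(0,\,g_\tau-g_0),$$
and $0\le1-e^{\tau-h}\le h$. Moreover, $Q(z,-z)\le2|z|^2$ and $Q(0,z)=4|z|^2$ for every $z\in\mathbb R^p$. The triangle inequality for the norm $(\mathbb E\,Q)^{1/2}$, followed by (16) and (18), gives
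$$\big(\mathbb E\,Q(\vartheta_{k+1}-\bar\vartheta_h,\,v_{k+1}-\bar v_h)\big)^{1/2}\le h\big(\sqrt2\,h\,\|g_\tau\|_{\mathbb L_2}+2\|\omega\|_{\mathbb L_2}\big)\le(\sqrt2+1)\,h^2S.$$
Since $(\sqrt2+1)^2<5.9$, the second claim follows. ∎
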